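# Nonradial porous medium flow on the hyperbolic space and on general manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time behaviour of solutions to the porous medium equation $u_t=\Delta(u^m)$, $m>1$, on the hyperbolic space $\mathbb H^N$, $N\ge2$, without symmetry assumptions. Every integrable solution approaches an explicit profile, determined by the Poisson transform $\Phi$ of its datum. For nonnegative, bounded, compactly supported data we obtain convergence in relative error and the pressure up to a uniform error $o(1/t)$. The free boundary lies at distance $\gamma\log t+\frac1{N-1}\log(\Phi(\theta)/c_*)+o(1)$ from the origin in the direction $\theta$, with explicit constants $\gamma,c_*$. These results rest on a formula valid on every noncompact, stochastically complete manifold: the $L^1$ distance between two solutions tends to $\sup\int H(u_0-v_0)$, the supremum being taken over harmonic functions with $|H|\le1$. This formula is false for the heat equation. It also yields the asymptotic profile of every integrable solution in terms of a single reference solution.

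## 1. Introduction and preliminaries

We study the behaviour as $t\to\infty$ of solutions to the *Porous Medium Equation* (PME)

$$
\begin{cases}u_t=\Delta(u^m)&\text{in }M\times(0,\infty),\\ u=u_0&\text{on }M\times\{0\},\end{cases}\tag{1.1}
$$

where $m>1$ and $u^m:=|u|^{m-1}u$. Here $M$ is a connected, noncompact Riemannian manifold without boundary, with volume measure $\mu$. The main example is $M=\mathbb H^N$.

In $\mathbb R^N$ an integrable solution forgets everything about its datum except the mass, and approaches a Barenblatt solution [FK, KV, V1]. On $\mathbb H^N$, Vázquez [V2] constructed the fundamental solution, discovered its logarithmic profile, and obtained the fine asymptotics of *radial* compactly supported solutions. For nonradial data, comparison with radial solutions gives the leading order, but locates the free boundary only up to a bounded error. Grillo, Muratori and Vázquez [GMV1] proved matching upper and lower bounds on a large class of negatively curved manifolds. In [GMV2] they proved convergence to a separable solution when the curvature is so negative that stochastic completeness fails.

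This leaves the question of what a nonradial solution converges to, and which features of its datum survive. To our knowledge it has remained open even on $\mathbb H^N$. For the linear heat equation on $\mathbb H^N$, the mass is known to be insufficient [V3], and it has to be replaced by a function of the direction [Pa].

We answer the question on $\mathbb H^N$ first. We use the ball model, with geodesic polar coordinates $x=(r,\theta)$ about the origin, and denote by $\sigma$ the uniform probability measure on $\mathbb S^{N-1}$. Set

$$
k=N-1,\qquad \alpha=\frac1{m-1},\qquad \gamma=\frac\alpha k,\qquad c_*=\frac{|\mathbb S^{N-1}|\,\Gamma(\alpha+1)}{2^k\,m^\alpha\,k^{2\alpha+1}} .
$$

The Poisson kernel, and the Poisson transform of $f\in L^1(\mathbb H^N)$, are

$$
K_\theta(x)=\left(\frac{1-|x|^2}{|x-\theta|^2}\right)^{k},\qquad \Phi[f](\theta)=\int_{\mathbb H^N}f\,K_\theta\,d\mu .
$$

Since $\int K_\theta\,d\sigma=1$, the map $f\mapsto\Phi[f]$ is a contraction from $L^1(\mathbb H^N)$ to $L^1(\sigma)$. Given $\Psi\in L^1(\sigma)$, define

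$$
\mathcal U_\Psi(r,\theta,t)=\operatorname{sign}\Psi(\theta)\left[\frac1{mkt}\left(\gamma\log t+\frac1k\log\frac{|\Psi(\theta)|}{c_*}-r\right)_+\right]^{\alpha},\tag{1.2}
$$

with $\mathcal U_\Psi=0$ where $\Psi=0$. For a positive constant $\Psi$ this is the profile of [V2]. If $\Psi$ is smooth and positive, we denote by $\Lambda_\Psi$ the unique solution to

$$
\Delta\Lambda_\Psi=k\ \text{ in }\mathbb H^N,\qquad \Lambda_\Psi(r,\theta)-r+\frac1k\log\frac{\Psi(\theta)}{c_*}\to0\ \text{ uniformly as }r\to\infty.\tag{1.3}
$$

It is given explicitly in Lemma 4.2.

**Theorem 1.1** (sharp asymptotics on the hyperbolic space). *Let $u$ be the solution to (1.1) on $\mathbb H^N$, $N\ge2$, with datum $u_0\in L^1(\mathbb H^N)$, and let $\Phi=\Phi[u_0]$. Then*

$$
\lim_{t\to\infty}\|u(t)-\mathcal U_\Phi(t)\|_{L^1(\mathbb H^N)}=0.\tag{1.4}
$$

*If moreover $u_0\not\equiv0$ is nonnegative, bounded and compactly supported, then for every $\varepsilon>0$ there exists $t_\varepsilon$ such that*

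$$
\big(\gamma\log t-\Lambda_\Phi(x)-\varepsilon\big)_+\le mk\,t\,u^{m-1}(x,t)\le\big(\gamma\log t-\Lambda_\Phi(x)+\varepsilon\big)_+\tag{1.5}
$$

*for all $x\in\mathbb H^N$ and $t\ge t_\varepsilon$.*

By (1.5), the quotient of $u$ and $[(\gamma\log t-\Lambda_\Phi)/(mkt)]^\alpha$ tends to $1$ uniformly on $\{\Lambda_\Phi\le\gamma\log t-\delta\}$, for every $\delta>0$. Also, the points of the free boundary satisfy

$$
r=\gamma\log t+\frac1k\log\frac{\Phi(\theta)}{c_*}+o(1)
$$

uniformly in $\theta$. In general, therefore, the support does not become a ball.

We now turn to an arbitrary manifold $M$, not necessarily complete. Let $e^{t\Delta}$ be its minimal heat semigroup. A positive harmonic function $h$ is called *invariant* if $e^{t\Delta}h=h$ for all $t>0$. The function $h=1$ is invariant exactly when $M$ is stochastically complete. This is the case if $M$ is complete and the volume of balls grows at most like $e^{Cr^2}$ [Gr]. We write $L^1_h=L^1(M,h\,d\mu)$ and

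$$
\|f\|_h=\int_M|f|\,h\,d\mu,\qquad [f]_h=\sup\left\{\int_MfH\,d\mu:\ \Delta H=0,\ |H|\le h\right\}.
$$

**Theorem 1.2** (asymptotic distance between two solutions). *Let $h$ be an invariant positive harmonic function on $M$. Let $u,v$ be the solutions to (1.1) with data $u_0,v_0\in L^1_h$, of any sign. Then*

$$
\lim_{t\to\infty}\|u(t)-v(t)\|_h=[u_0-v_0]_h.\tag{1.6}
$$

Thus, on a stochastically complete manifold, *the mass determines the $L^1$ asymptotics of all solutions if and only if bounded harmonic functions are constant*. By [Y], this holds on all complete noncompact manifolds with nonnegative Ricci curvature.

To describe the profile in general, recall Martin's representation theorem [An]. It provides a probability space $(B,\omega)$ and a jointly measurable family of positive harmonic functions $K_\xi$, $\xi\in B$, such that $\int_BK_\xi\,d\omega=1$. Each $K_\xi$ is *minimal*: a harmonic function lying between $0$ and $K_\xi$ is a multiple of $K_\xi$. If bounded harmonic functions are constant, $B$ is a single point.

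**Theorem 1.3** (the profile on a general manifold). *Let $M$ be stochastically complete. Fix a solution $U$ whose datum $f\not\equiv0$ is nonnegative, bounded and compactly supported, and set $U_c(x,t)=c\,U(x,|c|^{m-1}t)$ for $c\in\mathbb R$. Let $u$ be the solution with datum $u_0\in L^1(M)$, and let*

$$
c(\xi)=\frac{\int_M u_0K_\xi\,d\mu}{\int_M fK_\xi\,d\mu}.
$$

*Then*

$$
\lim_{t\to\infty}\left\|u(t)-\int_BU_{c(\xi)}(\cdot,t)\,K_\xi\,d\omega(\xi)\right\|_{L^1(M)}=0.
$$

On a stochastically complete model manifold one can take $U$ radial, so the nonradial problem reduces to the study of one radial solution. We do not obtain rates of convergence in Theorems 1.1–1.3.

**Remark 1.4.** Formula (1.6) recalls the zero-two laws for Markov processes [De], but it fails for $m=1$. The obstruction is of a known type [Ro]. Consider $\mathbb R\times\mathbb S^1$ with the metric $dx^2+e^{x^2}d\vartheta^2$, which is stochastically complete. Take two different nonnegative data of unit mass that depend only on $|x|$. Averaging $H$ over the symmetries shows that $[u_0-v_0]_1=0$.

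On functions of $x$ one has $\Delta=\partial_x^2+x\partial_x$. For the associated diffusion $X_t$, the law of $e^{-t}X_t$ is the initial law convolved with a centred Gaussian of variance $1-e^{-2t}$. Hence the $L^1$ distance between the two solutions of the heat equation has a positive limit.

Our barrier argument is in the spirit of the work of Grillo and Muratori [GM] on radial *fast* diffusion on $\mathbb H^N$. They compare the solution with a reference one in relative error, on the scale $e^{-(N-1)r}$ of the Green function, and carry information from compact sets to infinity by comparison arguments. Their barrier for the error is the sum of a spatial term, which exploits a large diffusion coefficient, and a function of time.

For the PME the solution may vanish near infinity, but its potential does not. We therefore work with potentials (Section 2 and Lemma 5.1), and we use a barrier of the same structure as theirs for the pressure (Section 4).

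The equation for potentials goes back to Pierre [Pi]. Kim and McCann [KM] trapped the potential of a Euclidean fast diffusion between time translates of the Barenblatt potential, and deduced convergence in relative error. Here we show that such a trapping needs neither an explicit solution nor any geometric assumption, and that it holds for enough pairs of data to give (1.6) by duality.

### 1.1. Preliminaries

Fix an invariant positive harmonic function $h$, and set

$$
X=L^\infty(M)\cap L^1(M,(1+h)\,d\mu),\qquad \mathcal D=\{w\in H^1_0(M):\Delta w\in L^2(M)\}.
$$

We recall the standard construction of solutions [BS, CL, V1]. For $f\in X$ and $\delta>0$ there is a unique $z=J_\delta f\in X$ such that $z^m\in\mathcal D$ and $z-\delta\Delta z^m=f$. It is the limit of the solutions to the Dirichlet problems on a smooth exhaustion of $M$. One has $\|J_\delta f\|_\infty\le\|f\|_\infty$, and Kato's inequality on the approximating domains gives

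$$
\int(J_\delta f-J_\delta g)_+\,\varrho\,d\mu\le\int(f-g)_+\,\varrho\,d\mu\qquad\text{for }\varrho=1\text{ and }\varrho=h.
$$

By the Crandall–Liggett theorem, as $\delta\to0$ the functions $J_\delta^{\lceil t/\delta\rceil}u_0$ converge in $L^1((1+h)d\mu)$, locally uniformly in $t$, to the solution $u(t)=S_tu_0$. The semigroup $S_t$ extends by density to $L^1_h$. It is odd, order preserving and contractive:

$$
\|S_tf-S_tg\|_h\le\|f-g\|_h.\tag{1.7}
$$

Approximation by $C_c^\infty$ data shows that the solution does not depend on the choice of $h$. We shall use four further facts.

*(a) Time monotonicity* [BC]. One has $S_t(\lambda f)=\lambda S_{|\lambda|^{m-1}t}f$. Together with order preservation, this gives, for $u_0\ge0$,

$$
u(t)\le(t'/t)^\alpha\,u(t')\qquad\forall\,0<t\le t'.\tag{1.8}
$$

*(b) The integrated equation.* For $u_0\in X$, summing the discrete equations and letting $\delta\to0$ gives

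$$
W_u(t):=\int_0^tu^m(s)\,ds\in\mathcal D,\qquad \Delta W_u(t)=u(t)-u_0.\tag{1.9}
$$

*(c) Conservation laws.* If $H$ is harmonic and $|H|\le h$, then

$$
\int u(t)H\,d\mu=\int u_0H\,d\mu\qquad\forall t>0.\tag{1.10}
$$

Indeed, $e^{s\Delta}(h\pm H)\le h\pm H$ by minimality of the heat semigroup. The sum of these two inequalities is an equality, so $e^{s\Delta}H=H$. For $u_0\in X$ and $W=W_u(t)$, integrating the identity $e^{\Delta}W-W=\int_0^1e^{s\Delta}\Delta W\,ds$ against $H$ gives $\int H\Delta W\,d\mu=0$. The general case follows by density.

*(d) Duality.* By the Hahn–Banach theorem and Weyl's lemma,

$$
[f]_h=\inf_{\phi\in C_c^\infty(M)}\|f-\Delta\phi\|_h,\tag{1.11}
$$

and the supremum defining $[f]_h$ is attained.

On $\mathbb H^N$ we take $h=1$. There the bounded harmonic functions are the Poisson integrals $H_g=\int gK_\theta\,d\sigma$ of the functions $g\in L^\infty(\sigma)$, and $\|H_g\|_\infty=\|g\|_\infty$. Hence $[f]_1=\|\Phi[f]\|_{L^1(\sigma)}$, and (1.10) says that $\Phi[u(t)]$ does not depend on $t$.

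### 1.2. Plan of the paper

In Section 2 we compare two solutions pointwise when their data differ by the Laplacian of a compactly supported function. Theorems 1.2 and 1.3 are deduced in Section 3. In Section 4 we construct solutions on $\mathbb H^N$ that stay close to a prescribed profile. Section 5 contains the proof of Theorem 1.1.

## 2. Comparison of two solutions in relative error

The aim of this section is the following estimate.

**Proposition 2.1.** *Let $u_0,v_0$ be nonnegative, bounded and compactly supported. Suppose that $u_0-v_0=\Delta\phi$ in the sense of distributions, where $\phi$ has compact support. Then there exists $C>0$ such that, for all large $t$,*

$$
u(t)\le(1+Ct^{-1/2})\,v(t+2\sqrt t)\quad\text{a.e. in }M,\tag{2.1}
$$

$$
\|u(t)-v(t)\|_h\le Ct^{-1/2}.\tag{2.2}
$$

By elliptic regularity, $\phi\in\mathcal D\cap C^1(M)$. Since $\int h\Delta\phi\,d\mu=0$, we have $\|u_0\|_h=\|v_0\|_h$, so we may assume that both data are nonzero. We begin with a comparison principle for potentials.

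**Lemma 2.2.** *Let $u_0,v_0\in X$, and let $\zeta\in\mathcal D$ satisfy $\zeta\le0$ and $\Delta\zeta=u_0-v_0$. Then $\zeta+W_u(t)-W_v(t)\le0$ for all $t>0$.*

*Proof.* Let $u_j=J_\delta^ju_0$, $v_j=J_\delta^jv_0$ and

$$
D_j=\zeta+\delta\sum_{i=1}^j(u_i^m-v_i^m).
$$

Then $D_j\in\mathcal D$, $\Delta D_j=u_j-v_j$ and $D_0\le0$. Suppose that $D_{j-1}\le0$. On the set $\{D_j>0\}$ we have $\delta(u_j^m-v_j^m)=D_j-D_{j-1}>0$, hence $u_j>v_j$. On the other hand,

$$
\int(D_j)_+(u_j-v_j)\,d\mu=-\int|\nabla(D_j)_+|^2\,d\mu\le0.
$$

Therefore $\{D_j>0\}$ is a null set. By induction, $D_j\le0$ for all $j$. The functions $u_j,v_j$ are uniformly bounded, so we can pass to the limit as $\delta\to0$. ∎

The next lemma only needs information on a compact set.

**Lemma 2.3.** *Under the assumptions of Proposition 2.1, with nonzero data, there exists $\tau>0$ such that $W_v(\tau)\ge\phi$ and $W_u(\tau)\ge-\phi$ in $M$.*

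*Proof.* By symmetry and monotonicity in time, it suffices to prove the first inequality. Since $W_v\ge0$, we only have to do so on $\operatorname{supp}\phi$.

The functions $W_v(t)$ are nondecreasing in $t$, and $|\Delta W_v(t)|\le\|v_0\|_\infty$ by (1.9). The Harnack inequality for Poisson's equation gives, for each compact set $E$,

$$
\sup_EW_v(t)\le C_E\Big(\inf_EW_v(t)+1\Big)\qquad\forall t>0.
$$

There are thus two possibilities. If $W_v(t)\to\infty$ locally uniformly, we are done. Otherwise $W_v(t)$ is locally bounded, and by elliptic estimates it converges locally uniformly to a continuous function $W_\infty\ge0$.

In the second case $\int_0^\infty\int_Ev^m\,d\mu\,dt<\infty$ for each compact $E$. Hence $v(t_j)\to0$ in $L^1(E)$ along a sequence $t_j\to\infty$, and (1.9) yields $-\Delta W_\infty=v_0$. It follows that

$$
-\Delta(W_\infty-\phi)=u_0.
$$

So $W_\infty-\phi$ is superharmonic, nonconstant, and nonnegative outside a compact set. By the strong minimum principle it is positive everywhere. Uniform convergence on $\operatorname{supp}\phi$ concludes the proof. ∎

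*Proof of Proposition 2.1.* Let $\tau$ be as in Lemma 2.3. We apply Lemma 2.2 to the data $u_0$ and $v(\tau)$, with $\zeta=\phi-W_v(\tau)$. We apply it again to the data $v_0$ and $u(\tau)$, with $\zeta=-\phi-W_u(\tau)$. The hypotheses hold by (1.9), and we obtain

$$
W_v(t-\tau)-\phi\le W_u(t)\le W_v(t+\tau)-\phi\qquad\forall t\ge\tau.
$$

Subtracting the lower bound at time $t$ from the upper bound at time $t+\sqrt t$ gives

$$
\int_t^{t+\sqrt t}u^m(s)\,ds\le\int_{t-\tau}^{t+\sqrt t+\tau}v^m(s)\,ds.
$$

Set $t'=t+2\sqrt t$, and take $t>\max(\tau,\tau^2)$. By (1.8), applied to both sides,

$$
\sqrt t\left(\frac t{t'}\right)^{m\alpha}u^m(t)\le(\sqrt t+2\tau)\left(\frac{t'}{t-\tau}\right)^{m\alpha}v^m(t').
$$

This proves (2.1).

By (1.8) again, after enlarging $C$, both $u(t)$ and $v(t)$ lie below $(1+Ct^{-1/2})v(t')$. By (1.10), the three functions $u(t)$, $v(t)$, $v(t')$ have the same norm $\|v_0\|_h$. Hence $\|u(t)-v(t)\|_h\le2Ct^{-1/2}\|v_0\|_h$, which proves (2.2). ∎

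## 3. Asymptotics on a general manifold

The limit in (1.6) exists by (1.7), and it is at least $[u_0-v_0]_h$ by (1.10). We have to prove the opposite inequality, and we first do so for nonnegative data.

**Lemma 3.1.** *Formula (1.6) holds if $u_0,v_0\ge0$.*

*Proof.* Both sides of (1.6) are continuous with respect to the data in $L^1_h$. So we may assume that $u_0,v_0$ are bounded and compactly supported. Given $\phi\in C_c^\infty(M)$, put

$$
e=u_0-v_0-\Delta\phi,\qquad \tilde u_0=u_0+e_-,\qquad \tilde v_0=v_0+e_+,
$$

where $e=e_+-e_-$. The new data are nonnegative, bounded and compactly supported, and $\tilde u_0-\tilde v_0=\Delta\phi$. By (1.7) and (2.2),

$$
\lim_{t\to\infty}\|u(t)-v(t)\|_h\le\|e_-\|_h+\|e_+\|_h=\|u_0-v_0-\Delta\phi\|_h.
$$

Now take the infimum over $\phi$ and use (1.11). ∎

At large times, the positive and negative parts of a solution evolve almost independently.

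**Lemma 3.2.** *Let $u_0\in L^1_h$ and $\eta_u(s)=\|u(s)\|_h-\lim_{t\to\infty}\|u(t)\|_h$. For all $s,t\ge0$,*

$$
\|S_t(u_+(s))-u_+(s+t)\|_h+\|S_t(u_-(s))-u_-(s+t)\|_h\le\eta_u(s).\tag{3.1}
$$

*Moreover, $\lim_{t\to\infty}\|u(t)\|_h=[u_0]_h$.*

*Proof.* By order preservation, $S_t(u_\pm(s))\ge u_\pm(s+t)$. By (1.10), the left-hand side of (3.1) therefore equals $\|u(s)\|_h-\|u(s+t)\|_h$, which is at most $\eta_u(s)$. Consequently

$$
\|u(s+t)\|_h\le\|S_t(u_+(s))-S_t(u_-(s))\|_h+\eta_u(s).
$$

By Lemma 3.1, as $t\to\infty$ the right-hand side tends to $[u(s)]_h+\eta_u(s)=[u_0]_h+\eta_u(s)$. Since $\eta_u(s)\to0$ as $s\to\infty$, the last assertion follows. ∎

*Proof of Theorem 1.2.* By (1.7) and (1.11), it is enough to prove that $\|u(t)-v(t)\|_h\to0$ when $u_0-v_0=\Delta\phi$ with $\phi\in C_c^\infty(M)$. In this case $u_0$ and $v_0$ have the same integral against every harmonic function dominated by $h$.

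Choose such a function $H_0$ with $\int u_0H_0\,d\mu=[u_0]_h$, and set $h^\pm=(h\pm H_0)/2$. By (1.10) and Lemma 3.2,

$$
\int\big(u_+(s)\,h^-+u_-(s)\,h^+\big)\,d\mu=\tfrac12\big(\|u(s)\|_h-[u_0]_h\big)=\tfrac12\eta_u(s).\tag{3.2}
$$

The same identity holds for $v$.

Let $F$ be harmonic with $0\le F\le h$. Let $F'$ be the greatest harmonic minorant of the nonnegative superharmonic function $\min(F,h^+)$. Both $0$ and $F-h^-$ are harmonic minorants of this function, so

$$
0\le F'\le h^+,\qquad 0\le F-F'\le h^-.
$$

Using (1.10) for $F'$, and then (3.2), we get

$$
\int Fu_+(s)\,d\mu-\int F'u_0\,d\mu=\int\big((F-F')\,u_+(s)+F'u_-(s)\big)\,d\mu\in\big[0,\tfrac12\eta_u(s)\big].
$$

The same holds for $v$, and $\int F'u_0\,d\mu=\int F'v_0\,d\mu$. Every harmonic function $H$ with $|H|\le h$ is the difference of two such functions $F$, namely $(h\pm H)/2$. Hence

$$
[u_+(s)-v_+(s)]_h\le\eta_u(s)+\eta_v(s).
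$$

Lemma 3.1 and (3.1) now give

$$
\limsup_{t\to\infty}\|u_+(t)-v_+(t)\|_h\le2\eta_u(s)+2\eta_v(s).
$$

Letting $s\to\infty$ shows that this limit is zero. The same argument applied to $-u$ and $-v$ handles the negative parts. ∎

*Proof of Theorem 1.3.* We have $e^{t\Delta}K_\xi\le K_\xi$. By stochastic completeness, both sides have integral $1$ with respect to $\omega$. Applying Fubini's theorem at integer times, and using that $e^{t\Delta}K_\xi$ is nonincreasing in $t$, we see that $K_\xi$ is invariant for a.e. $\xi$. Moreover $\int_B\|u_0\|_{K_\xi}\,d\omega=\|u_0\|_{L^1(M)}$, so $u_0\in L^1_{K_\xi}$ for a.e. $\xi$.

Fix such a $\xi$. By minimality, a harmonic function $H$ with $|H|\le K_\xi$ is a multiple of $K_\xi$. Hence $[u_0-c(\xi)f]_{K_\xi}=0$. Since $U_c(t)=S_t(cf)$, Theorem 1.2 with $h=K_\xi$ gives

$$
\|u(t)-U_{c(\xi)}(t)\|_{K_\xi}\to0.
$$

By (1.7), this quantity is at most $2\|u_0\|_{K_\xi}$. The norm in the statement is bounded by its integral over $B$, which tends to zero by dominated convergence. ∎

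## 4. Estimates from above and from below on the hyperbolic space

From now on $M=\mathbb H^N$ and $h=1$. In this section we show that each smooth positive profile is followed, up to an arbitrarily small error, by some solution.

**Proposition 4.1.** *Let $\Psi\in C^\infty(\mathbb S^{N-1})$ be positive, and let $\varepsilon\in(0,1)$. There exist $t_0>1$ and a solution $U$, defined for $t\ge t_0$, with the following properties. The datum $U(t_0)$ is nonnegative, nonzero, bounded and compactly supported. For all $t\ge t_0$,*

$$
(\gamma\log t-\Lambda_\Psi-\varepsilon)_+\le mk\,t\,U^{m-1}(t)\le(\gamma\log t-\Lambda_\Psi+\varepsilon)_+.\tag{4.1}
$$

*Moreover,*

$$
e^{-2k\varepsilon}\Psi\le\Phi[U(t_0)]\le e^{2k\varepsilon}\Psi.\tag{4.2}
$$

We need two preliminary lemmas.

**Lemma 4.2.** *Let $\Psi$ be as above, and let $b=\frac1k\log(\Psi/c_*)$. Problem (1.3) has a unique solution, which is smooth and satisfies*

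$$
|\Lambda_\Psi-r+b(\theta)|+\big||\nabla\Lambda_\Psi|-1\big|\le Ce^{-r/2}.
$$

*Proof.* Uniqueness follows from the maximum principle. The smooth radial solutions to $\Delta\rho=k$ satisfy

$$
\rho'(r)=\frac{k}{\sinh^kr}\int_0^r\sinh^ks\,ds=1+O(e^{-r}).
$$

Choose the additive constant so that $\rho(r)-r=O(e^{-r})$, and set $\Lambda_\Psi=\rho-H_b$.

Let $x=(r,\theta)$ and $d=1-|x|$, which is comparable to $e^{-r}$. We have $K_{\theta'}(x)\le Cd^k(d+|\theta-\theta'|)^{-2k}$ and $|b(\theta')-b(\theta)|\le C|\theta'-\theta|^{1/2}$. Therefore

$$
I(x):=\int K_{\theta'}(x)\,|b(\theta')-b(\theta)|\,d\sigma(\theta')\le Cd^{1/2}\int_{\mathbb R^k}\frac{|z|^{1/2}\,dz}{(1+|z|)^{2k}}\le Ce^{-r/2}.
$$

Clearly $|H_b(x)-b(\theta)|\le I(x)$. Since $|\nabla K_{\theta'}|=kK_{\theta'}$ and $\int\nabla K_{\theta'}\,d\sigma(\theta')=0$, we also have $|\nabla H_b(x)|\le kI(x)$. The assertion follows. ∎

**Lemma 4.3.** *For all $\Psi_1,\Psi_2\in L^1(\sigma)$ and $t>0$,*

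$$
\|\mathcal U_{\Psi_1}(t)-\mathcal U_{\Psi_2}(t)\|_{L^1(\mathbb H^N)}\le\|\Psi_1-\Psi_2\|_{L^1(\sigma)}.\tag{4.3}
$$

*If $g$ and $\Psi$ are continuous, then*

$$
\lim_{t\to\infty}\int H_g\,\mathcal U_\Psi(t)\,d\mu=\int g\,\Psi\,d\sigma.\tag{4.4}
$$

*Proof.* Extend (1.2) to all $r\in\mathbb R$. Since $k\gamma=\alpha$, the choice of $c_*$ gives

$$
\frac{|\mathbb S^{N-1}|}{2^k}\int_{-\infty}^\infty\mathcal U_\Psi(r,\theta,t)\,e^{kr}\,dr=\Psi(\theta).
$$

Now $d\mu=|\mathbb S^{N-1}|\sinh^kr\,dr\,d\sigma$ and $\sinh r\le e^r/2$. As $\mathcal U_\Psi$ is nondecreasing in the value $\Psi(\theta)$, we obtain (4.3). For (4.4), use $r-\gamma\log t$ as the integration variable and apply dominated convergence. Here we use that $H_g(r,\theta)\to g(\theta)$ and $2e^{-r}\sinh r\to1$ as $r\to\infty$. ∎

*Proof of Proposition 4.1.* Write $\Lambda=\Lambda_\Psi$ and $s=\log t$. If $q(x,s)$ is smooth and $z=(q_+/(mkt))^\alpha$, then on the set $\{q>0\}$

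$$
z_t-\Delta z^m=\frac{\alpha\,q^{\alpha-1}}{t\,(mkt)^\alpha}\,\mathcal N(q),\qquad \mathcal N(q):=q_s-\frac qk(\Delta q+k)-\gamma|\nabla q|^2.\tag{4.5}
$$

Let $\chi=(\cosh r)^{-1/2}$. A direct computation gives $|\nabla\chi|\le\chi/2$ and

$$
-\Delta\chi=\tfrac12\big(k-\tfrac12\big)\chi+\tfrac34\,\frac{\chi}{\cosh^2r}\ge\frac\chi4.
$$

For $s\ge s_0>0$, with $s_0$ to be chosen, consider the barriers

$$
q^\pm=\gamma s-\Lambda\pm\psi,\qquad \psi=\frac\varepsilon2\chi+e^{-\gamma s_0/4}-e^{-\gamma s/4}.
$$

If $s_0$ is large, then $0\le\psi\le\varepsilon$. Since $\Delta\Lambda=k$,

$$
\pm\mathcal N(q^\pm)=\psi_s-\frac{q^\pm}k\Delta\psi\pm\gamma\big(1-|\nabla\Lambda\mp\nabla\psi|^2\big).
$$

By Lemma 4.2, the last term is bounded in modulus by $C_0\chi$, with $C_0$ independent of $s_0$. Hence, where $q^\pm>0$,

$$
\pm\mathcal N(q^\pm)\ge\frac\gamma4e^{-\gamma s/4}+\left(\frac{\varepsilon q^\pm}{8k}-C_0\right)\chi.\tag{4.6}
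$$

Where $q^\pm\ge8kC_0/\varepsilon$, the right-hand side of (4.6) is positive. Where $0<q^\pm<8kC_0/\varepsilon$, Lemma 4.2 gives $r\ge\gamma s-C_\varepsilon$, so that $\chi\le C'_\varepsilon e^{-\gamma s/2}$. The right-hand side of (4.6) is then positive as well, provided $s_0$ is large.

Let $z^\pm$ be the functions associated with $q^\pm$ as in (4.5). They are bounded and compactly supported in space on bounded time intervals. Since $q^\pm_s>0$, the function $(q^\pm)^{\alpha-1}$ is locally integrable on $\{q^\pm>0\}$ up to its boundary. Since $m\alpha>1$, the functions $(z^\pm)^m$ are $C^1$ across that boundary, so no singular term arises there. Thus $z^+$ is a weak supersolution and $z^-$ is a weak subsolution.

Let $t_0=e^{s_0}$, and let $U$ be the solution with

$$
mk\,t_0\,U^{m-1}(t_0)=(\gamma s_0-\Lambda)_+,
$$

which is nonzero for large $s_0$. At time $t_0$ we have $z^-\le U\le z^+$. The comparison principle for weak sub- and supersolutions [V1] preserves this order, and (4.1) follows.

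Finally, choose $R$ such that $|\Lambda-r+b(\theta)|\le\varepsilon$ for $r\ge R$. By (4.1),

$$
\mathcal U_{e^{-2k\varepsilon}\Psi}(t)\le U(t)\le\mathcal U_{e^{2k\varepsilon}\Psi}(t)\qquad\text{in }\{r\ge R\},\tag{4.7}
$$

while all three functions tend to zero uniformly in $\{r\le R\}$. For continuous $g\ge0$, (1.10) gives

$$
\int g\,\Phi[U(t_0)]\,d\sigma=\int H_g\,U(t)\,d\mu.
$$

Letting $t\to\infty$ and using (4.7) and (4.4), we obtain (4.2). ∎

## 5. Results for the relative error on the hyperbolic space

It remains to compare a given solution with those of Proposition 4.1. The link is that the Poisson transform is the limit at infinity of the potential divided by the Green function.

**Lemma 5.1.** *Let $u_0,v_0$ be nonnegative, bounded and compactly supported, with $\Phi[u_0]<\Phi[v_0]$ everywhere on $\mathbb S^{N-1}$. Then (2.1) holds for all large $t$.*

*Proof.* The Green function of $\mathbb H^N$ is $G(\operatorname{dist}(x,y))$, where

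$$
G(r)=\frac1{|\mathbb S^{N-1}|}\int_r^\infty\frac{ds}{\sinh^ks}.
$$

For $x=(r,\theta)$ and $r\to\infty$ one has $G(\operatorname{dist}(x,y))/G(r)\to K_\theta(y)$, uniformly in $\theta$ and for $y$ in compact sets. Hence the Green potential $Z$ of $v_0-u_0$ satisfies

$$
\frac{Z(r,\theta)}{G(r)}\to\Phi[v_0](\theta)-\Phi[u_0](\theta)>0\qquad\text{uniformly as }r\to\infty.
$$

Choose $R$ such that both data are supported in $\{r<R\}$ and $Z>0$ in $\{r\ge R\}$. Let $a=\frac12\min_{\{r=R\}}Z$. Take a smooth concave function $\beta$ such that $\beta(z)=z$ for $z\le a/2$ and $\beta$ is constant for $z\ge a$. Define

$$
\tilde Z=\beta(Z)\ \text{ in }\{r\ge R\},\qquad \tilde Z=\beta(a)\ \text{ in }\{r<R\}.
$$

Since $Z$ is harmonic in $\{r\ge R\}$, the function $\tilde Z$ is smooth and superharmonic. Since $Z\to0$ at infinity, $\tilde Z=Z$ outside a compact set. Thus $f=-\Delta\tilde Z\ge0$ and $\phi=Z-\tilde Z$ are bounded and compactly supported, and

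$$
(u_0+f)-v_0=\Delta\phi.
$$

Apply Proposition 2.1 to $u_0+f$ and $v_0$, and use $u(t)\le S_t(u_0+f)$. ∎

*Proof of Theorem 1.1.* We first prove (1.5). In this case $\Phi$ is smooth and positive. Fix $\varepsilon\in(0,1)$, and let $U^\pm$ be the solutions given by Proposition 4.1 for $\Psi^\pm=e^{\pm3k\varepsilon}\Phi$, with initial times $t_0^\pm$. Note that $\Lambda_{\Psi^\pm}=\Lambda_\Phi\mp3\varepsilon$. By (4.2),

$$
\Phi[U^-(t_0^-)]<\Phi<\Phi[U^+(t_0^+)].
$$

We apply Lemma 5.1 twice. For all large $t$ it yields times $t^\pm=t+O(\sqrt t)$ such that

$$
(1-Ct^{-1/2})\,U^-(t^-)\le u(t)\le(1+Ct^{-1/2})\,U^+(t^+).
$$

Set $y=\gamma\log t-\Lambda_\Phi$. Using (4.1) and $t^\pm/t=1+O(t^{-1/2})$, we get, for large $t$ and a larger constant $C$,

$$
(1-Ct^{-1/2})(y-5\varepsilon)_+\le mk\,t\,u^{m-1}(t)\le(1+Ct^{-1/2})(y+5\varepsilon)_+.
$$

Since $\Lambda_\Phi$ is bounded below, $y\le C\log t$ on the whole of $\mathbb H^N$. So for large $t$ the left-hand side is at least $(y-6\varepsilon)_+$, and the right-hand side is at most $(y+6\varepsilon)_+$. As $\varepsilon$ is arbitrary, (1.5) is proved.

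We turn to (1.4), starting with the same class of data. By (1.5), for large $t$ the solution $u$ satisfies (4.7) with $\Psi=\Phi$, and it tends to zero locally uniformly. Hence, by (4.3),

$$
\limsup_{t\to\infty}\|u(t)-\mathcal U_\Phi(t)\|_{L^1}\le(e^{2k\varepsilon}-e^{-2k\varepsilon})\,\|\Phi\|_{L^1(\sigma)}
$$

for every $\varepsilon>0$, which gives (1.4). The maps $u_0\mapsto u(t)$ and $u_0\mapsto\mathcal U_{\Phi[u_0]}(t)$ are contractions in $L^1$. Therefore (1.4) extends by density to all nonnegative integrable data.

Finally, let $u_0\in L^1(\mathbb H^N)$ be arbitrary. Fix $s>0$ and put $\Phi_s^\pm=\Phi[u_\pm(s)]$. These functions are nonnegative and $\Phi_s^+-\Phi_s^-=\Phi$, so $\Phi_s^\pm\ge\Phi_\pm$. By Lemma 3.2,

$$
\|\Phi_s^+-\Phi_+\|_{L^1(\sigma)}+\|\Phi_s^--\Phi_-\|_{L^1(\sigma)}=\|u(s)\|_{L^1}-\|\Phi\|_{L^1(\sigma)}=\eta_u(s).
$$

We have $\mathcal U_\Phi=\mathcal U_{\Phi_+}-\mathcal U_{\Phi_-}$. Combining (3.1), (4.3) and formula (1.4) for the nonnegative data $u_\pm(s)$, we obtain

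$$
\limsup_{t\to\infty}\|u(s+t)-\mathcal U_\Phi(t)\|_{L^1}\le2\eta_u(s).
$$

Since $[u(s)-u_0]_1=0$, Theorem 1.2 gives $\|u(s+t)-u(t)\|_{L^1}\to0$ as $t\to\infty$. We may thus replace $u(s+t)$ by $u(t)$ in the last estimate. Letting $s\to\infty$ completes the proof. ∎
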